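# Rigidity of the quantum queer superalgebra and the classical limit of all its simple highest weight modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grantcharov, Jung, Kang and Kim determined the classical limit of the simple $U_q(\mathfrak q(n))$-modules with polynomial highest weight. They conjectured the same result for dominant weights satisfying the generic character formula. We prove it for every integral weight, with no dominance or typicality assumption. We deduce this from a rigidity theorem: the $h$-adic form of $U_q(\mathfrak q(n))$ is isomorphic to $U(\mathfrak q(n))[[h]]$, and its coproduct is conjugate to the undeformed one. After extension of scalars, the quantum and classical categories $\mathcal O$ are therefore isomorphic, as are the categories of finite-dimensional weight modules.

## 1. Introduction

Let $\mathfrak g=\mathfrak q(n)$, let $U=U(\mathfrak g)$ with its usual coproduct $\Delta_0$, and let $U_q$ be Olshanski's quantization of $U$ over $\mathbb C(q)$ [O]. For $\lambda\in\mathbb Z^n$, let $V(\lambda)$ and $V^q(\lambda)$ be the simple modules of highest weight $\lambda$ over $U$ and $U_q$. They are defined up to the parity change $\Pi$. Let $V^1(\lambda)$ be the classical limit of $V^q(\lambda)$, whose definition is recalled in §6.

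Write $\ell(\lambda)$ for the number of nonzero coordinates of $\lambda$, and put
$$
\operatorname{disc}(\lambda)=\prod_{\lambda_i\ne0}\frac{q^{2\lambda_i}-q^{-2\lambda_i}}{q^2-q^{-2}} .
$$
Set $d(\lambda)=2$ if $\ell(\lambda)$ is even and $\operatorname{disc}(\lambda)$ is not a square in $\mathbb C(q)$. Set $d(\lambda)=1$ otherwise.

### Previous results

The classical limit theorem of Grantcharov, Jung, Kang and Kim [GJKK, Theorem 5.14] states that, **if $\lambda$ is a strict partition**, then
$$
\operatorname{ch}V^q(\lambda)=d(\lambda)\operatorname{ch}V(\lambda),\qquad
V^1(\lambda)\cong
\begin{cases}
V(\lambda)\text{ or }\Pi V(\lambda)&\text{if }d(\lambda)=1,\\
V(\lambda)\oplus\Pi V(\lambda)&\text{if }d(\lambda)=2.
\end{cases}
\tag{1}
$$
They use it to prove complete reducibility of a category $\mathcal O_q^{\ge0}$ of polynomial modules. In the remark following the theorem, they conjecture that (1) holds for every dominant $\lambda$ for which the generic character formula holds.

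Later work on $U_q$ treats crystal bases [GJKKK], Schur superalgebras [DW], centralizers of mixed tensor space [BGJKW] and central elements [LMZ]. To my knowledge, the conjecture has remained open and the theorem above has remained the most general result of its kind.

For semisimple Lie algebras, the quantum and classical theories are compared by Drinfeld's rigidity theorem [D]. Geer [Ge1, Ge2] proved an analogue for Lie superalgebras of types A–G and applied it to highest weight modules. Neither proof covers $\mathfrak q(n)$. Drinfeld uses Whitehead's lemmas, and Geer uses an even invariant form and a quasitriangular structure.

### New results

**Theorem 1.** *The statements (1) hold for every $n$ and every $\lambda\in\mathbb Z^n$.*

This proves the conjecture and removes both of its hypotheses. In particular, the character of every finite-dimensional $V^q(\lambda)$ is given, up to the factor $d(\lambda)$, by the classical results of Penkov–Serganova [PS] and Brundan [B]. The theorem also covers all infinite-dimensional $V^q(\lambda)$.

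Theorem 1 follows from a comparison of categories. Let $K$ be any field containing $\mathbb C((h))$, and embed $\mathbb C(q)$ in $K$ by $q=e^h$. A *weight module* over $K\otimes_{\mathbb C}U$, respectively $K\otimes_{\mathbb C(q)}U_q$, is a module $M=\bigoplus_{\mu\in\mathbb C^n}M_\mu$ such that on $M_\mu$ the Cartan generator $k_i$ acts by $\mu_i$, respectively $q^{k_i}$ acts by $e^{h\mu_i}$.

Let $\mathcal C$ and $\mathcal C_q$ be the categories of classical and quantum weight modules in which each vector is killed by all sufficiently long words in the raising generators $e_i,e_{\bar i}$. They contain all finite-dimensional weight modules. Their finitely generated objects form the categories $\mathcal O$.

**Theorem 2.** *There is an isomorphism of categories $\mathcal C\to\mathcal C_q$, $M\mapsto M_q$, which is the identity on underlying weight-graded superspaces and on morphisms. There are natural isomorphisms $M_q\otimes N_q\cong(M\otimes N)_q$.*

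Thus $M$ and $M_q$ have the same character and the same submodules. The functor restricts to the categories $\mathcal O$ and to the categories of finite-dimensional weight modules. It matches their blocks, projective objects and extension groups, so it describes the nonsemisimple representation theory as well.

Finally, let $U_h$ be the $(q-1)$-adic completion of the integral form of $U_q$ (see §2), and put $H_i=h^{-1}\log q^{k_i}\in U_h$.

**Theorem 3.** *There exist an isomorphism of $\mathbb C[[h]]$-superalgebras $\psi:U[[h]]\to U_h$ and an even element $F\in U_h\widehat\otimes U_h$ of weight zero such that*
$$
\psi\equiv\mathrm{id},\quad F\equiv1\pmod h,\qquad \psi(k_i)=H_i,
$$
$$
F\,\Delta(\psi(u))\,F^{-1}=(\psi\otimes\psi)\Delta_0(u)\qquad(u\in U[[h]]).
$$

The strategy of twisting order by order with the cobar complex is Drinfeld's [D]. The new point is that no vanishing of Lie superalgebra cohomology is needed. The superalgebra $\mathfrak q(n)$ is both an associative subalgebra and an equivariant direct summand of $\operatorname{End}\mathbb C^{n|n}$. This lets us remove every obstruction using only the natural representation and Olshanski's Yang–Baxter matrix.

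Our results also apply at transcendental complex values of $q$ (Corollary 7). We make no claim about algebraic values.

## 2. Setting and quoted facts

Spaces, algebras and modules are $\mathbb Z/2$-graded, and homomorphisms are even. Brackets are supercommutators, and tensor products obey the Koszul sign rule. We write
$$
\tau(a\otimes b)=(-1)^{|a||b|}b\otimes a,\qquad a^{[2]}=a\otimes1+1\otimes a,
$$
and define $a^{[3]}$ similarly. Put $R=\mathbb C[[h]]$.

### The classical algebra

Let $\mathcal E=\operatorname{End}\mathbb C^{n|n}$, with matrix units $E_{ij}$ for $i,j\in\{\pm1,\dots,\pm n\}$. The unit $E_{ij}$ is odd exactly when $ij<0$. The map $\iota:E_{ij}\mapsto E_{-i,-j}$ is an involutive superalgebra automorphism. Let $\mathsf Q$ be its fixed subalgebra. Then $\mathfrak g$ is $\mathsf Q$ with the supercommutator, and $k_i=E_{ii}+E_{-i,-i}$.

We write $x\cdot w$ for the adjoint action of $x\in\mathfrak g$ on tensor powers of $U$ or $\mathcal E$. For example, $x\cdot w=[x^{[2]},w]$ on a tensor square. We identify $\mathsf Q$ with $\mathfrak g\subset U$ as a $\mathfrak g$-module. The following two maps are $\mathfrak g$-equivariant:

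- the natural representation $\pi_0:U\to\mathsf Q$, which is the identity on $\mathfrak g$;
- the projection $r=\frac12(1+\iota):\mathcal E\to\mathsf Q$.

### The quantum algebra

Put $\xi=q-q^{-1}$. Olshanski's matrix is $S=\sum_{i\le j}S_{ij}\otimes E_{ij}$, where
$$
S_{ii}=1+(q^{\operatorname{sgn}i}-1)(E_{ii}+E_{-i,-i}),\qquad
S_{ij}=\operatorname{sgn}(i)\,\xi\,(E_{ji}+E_{-j,-i})\quad(i<j).
\tag{2}
$$
The superalgebra $U_q$ has generators $L_{ij}$ for $i\le j$. Its relations are $L_{ii}L_{-i,-i}=1$ and $L_1L_2S=SL_2L_1$, where $L=\sum L_{ij}\otimes E_{ij}$. As in [GJKK], for positive $i$ set $q^{\pm k_i}=L_{\pm i,\pm i}$ and
$$
e_i=-\frac{L_{-i-1,-i}}\xi,\quad f_i=\frac{L_{i,i+1}}\xi,\quad
e_{\bar i}=-\frac{L_{-i-1,i}}\xi,\quad f_{\bar i}=-\frac{L_{-i,i+1}}\xi,\quad
k_{\bar i}=-\frac{L_{-i,i}}\xi .
$$

Let $\mathbf A=\mathbb C[q]_{(q-1)}\subset R$. Define $\mathbf A$-subalgebras of $U_q$ as follows:

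- $U^+_{\mathbf A}$ is generated by the $e_i,e_{\bar i}$;
- $U^-_{\mathbf A}$ is generated by the $f_i,f_{\bar i}$;
- $U^0_{\mathbf A}$ is generated by the $k_{\bar i}$ and $(q^{\pm k_i}-1)/(q-1)$.

Together they generate the integral form $U_{\mathbf A}$. We use the following published facts.

**(F1)** [O]. The formula $\Delta(L_{ij})=\sum_{i\le k\le j}L_{ik}\otimes L_{kj}$ defines a coassociative algebra homomorphism. The matrix $S$ satisfies $S_{12}S_{13}S_{23}=S_{23}S_{13}S_{12}$, where these subscripts denote tensor factors. The assignment $\pi(L_{ij})=S_{ij}$ defines a representation of $U_q$.

**(F2)** [GJKK, §2 and Proposition 5.3]. The algebras $U_q$ and $U_{\mathbf A}$ are graded by the root lattice, with $q^{k_i}aq^{-k_i}=q^{\beta_i}a$ in degree $\beta$. Both have triangular decompositions; in particular $U_{\mathbf A}=U^-_{\mathbf A}U^0_{\mathbf A}U^+_{\mathbf A}$. Distinct $k_{\bar i}$ anticommute, and
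$$
k_{\bar i}^2=\frac{q^{2k_i}-q^{-2k_i}}{q^2-q^{-2}}.
$$
Also $L_{ij}\in(q-1)U_{\mathbf A}$ for $i<j$, by [GJKK, (2.4)].

**(F3)** [GJKK, Theorem 5.16]. There is an isomorphism $U_{\mathbf A}/(q-1)U_{\mathbf A}\cong U$. It sends $e_i,e_{\bar i},f_i,f_{\bar i},k_{\bar i}$ to the classical generators of the same names, and $(q^{k_i}-1)/(q-1)$ to $k_i$.

Define
$$
U_h=\varprojlim_m U_{\mathbf A}/(q-1)^mU_{\mathbf A}.
$$
Since $U_{\mathbf A}$ is torsion-free over $\mathbf A$, this is a topologically free $R$-superalgebra with $U_h/hU_h=U$. The series $H_i=h^{-1}\log q^{k_i}$ converges in $U_h$ and reduces to $k_i$.

An element $a\in U_h$ has *weight* $\beta$ if $[H_i,a]=\beta_i a$ for all $i$. On $U_h\widehat\otimes U_h$ we define weights using $H_i^{[2]}$.

**Lemma 4.**

1. *Every element of $U$ or $U^{\otimes2}$ that is homogeneous for parity and weight has a lift to $U_h$ or $U_h\widehat\otimes U_h$ of the same parity and weight.*
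2. *The coproduct induces a coassociative homomorphism $\Delta:U_h\to U_h\widehat\otimes U_h$ reducing to $\Delta_0$, and $\Delta(H_i)=H_i^{[2]}$.*
3. *The representation $\pi$ induces a homomorphism $\pi:U_h\to\mathsf Q[[h]]$ reducing to $\pi_0$, and $\pi(H_i)=k_i$.*
4. *The element $S\in\mathcal E^{\otimes2}[[h]]$ is even, $S\equiv1\pmod h$, and*
$$
S\,\pi^{\otimes2}(\Delta a)=\pi^{\otimes2}(\tau\Delta a)\,S\qquad(a\in U_h).
$$

*Proof.* Taking the logarithm of conjugation by $q^{k_i}$ shows that elements of degree $\beta$ in $U_{\mathbf A}$ have weight $\beta$. This gives part 1.

By (F2), the elements $u_{ij}=(L_{ij}-\delta_{ij})/(q-1)$ lie in $U_{\mathbf A}$. Up to units of $\mathbf A$, they include its defining generators. We have
$$
\Delta(u_{ij})=u_{ij}^{[2]}+(q-1)\sum_{i\le k\le j}u_{ik}\otimes u_{kj}.
$$
Together with $\Delta(q^{k_i})=q^{k_i}\otimes q^{k_i}$, this proves part 2.

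By (2), $\pi(u_{ij})\in\mathbf A\otimes\mathsf Q$. The same formulas show that $e_i,e_{\bar i},f_i,f_{\bar i},k_{\bar i}$ map to their classical matrices, and that $\pi(q^{k_i})=e^{hk_i}$. This proves part 3.

The first two assertions of part 4 are visible in (2). The intertwining identity for $a=L_{ij}$ is the coefficient of $E_{ij}$ in the third tensor factor of the Yang–Baxter equation. No signs occur, because for $i\le k\le j$ at most one of $E_{ik},E_{kj}$ is odd. The identity extends to $U_q$ by multiplicativity, and from $U_{\mathbf A}$ to $U_h$ by continuity. ∎

## 3. An equivariant splitting of the cobar complex

Define $\partial_1:U\to U^{\otimes2}$ and $\partial_2:U^{\otimes2}\to U^{\otimes3}$ by
$$
\partial_1u=u^{[2]}-\Delta_0u,\qquad
\partial_2w=1\otimes w-(\Delta_0\otimes\mathrm{id})w+(\mathrm{id}\otimes\Delta_0)w-w\otimes1 .
$$
By the Poincaré–Birkhoff–Witt theorem, symmetrization identifies $\operatorname{Sym}(\mathfrak g)$ with $U$, both as a coalgebra and as a $\mathfrak g$-module. Let $p:U\to\mathfrak g\subset U$ be the projection onto degree one, and put
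$$
\operatorname{alt}=\tfrac12(p\otimes p)(1-\tau).
$$
This is a projection onto the super-antisymmetric tensors in $\mathfrak g\otimes\mathfrak g$.

The next lemma is an equivariant form of a standard computation (compare [D, §2]).

**Lemma 5.** *There are even $\mathfrak g$-equivariant maps $\kappa_1:U^{\otimes2}\to U$ and $\kappa_2:U^{\otimes3}\to U^{\otimes2}$ such that*
$$
p\kappa_1=0,\qquad \kappa_1\partial_1=1-p,\qquad
\partial_1\kappa_1+\kappa_2\partial_2=1-\operatorname{alt}.
$$

*Proof.* Let $C_d^m$ be the subspace of $\mathbb C[y_1,\dots,y_d]^{\otimes m}$ of total degree one in each variable $y_i$. It is a module for the symmetric group $\mathfrak S_d$. The degree $d$ part of $\operatorname{Sym}(\mathfrak g)^{\otimes m}$ is the space of coinvariants
$$
(C_d^m\otimes\mathfrak g^{\otimes d})_{\mathfrak S_d},
$$
where $\mathfrak S_d$ acts on $\mathfrak g^{\otimes d}$ with Koszul signs. The maps $\partial_1,\partial_2,p,\operatorname{alt}$ are induced by the corresponding maps on $C_d^\bullet$. Any $\mathfrak S_d$-equivariant map between the spaces $C_d^m$ induces an even $\mathfrak g$-equivariant map. It therefore suffices to construct $\mathfrak S_d$-equivariant maps $\kappa_1,\kappa_2$ on each $C_d^\bullet$.

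For $d=0$, the map $\partial_1$ is bijective and $\partial_2=0$. Take $\kappa_1=\partial_1^{-1}$ and $\kappa_2=0$.

Let $d\ge1$. For $I\subset[d]=\{1,\dots,d\}$ put $y_I=\prod_{i\in I}y_i$. Then $C_d^1=\mathbb Cy_{[d]}$, and
$$
\partial_1y_{[d]}=-\sum_{\varnothing\ne I\ne[d]}y_I\otimes y_{I^c}.
$$
Let $w=\sum_Iw(I)\,y_I\otimes y_{I^c}\in C_d^2$. For a decomposition $[d]=I\sqcup J\sqcup T$, the coefficient of $y_I\otimes y_J\otimes y_T$ in $\partial_2w$ is
$$
\delta_{I,\varnothing}\,w(J)-w(I\cup J)+w(I)-\delta_{T,\varnothing}\,w(I).
$$
Hence $\partial_2w=0$ exactly when $w(\varnothing)=w([d])=0$ and $w$ is constant along inclusions of nonempty proper subsets.

For $d\ge3$, the poset of nonempty proper subsets is connected, so $\ker\partial_2=\operatorname{im}\partial_1$. For $d=1$, both spaces are zero. In these cases $\operatorname{alt}=0$. For $d=2$, the kernel is spanned by $y_1\otimes y_2$ and $y_2\otimes y_1$, and equals $\operatorname{im}\partial_1\oplus\operatorname{im}\operatorname{alt}$.

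Choose an $\mathfrak S_d$-stable complement $Y$ to $\ker\partial_2$ with $\operatorname{alt}(Y)=0$. For $d=2$, take the span of $1\otimes y_1y_2$ and $y_1y_2\otimes1$; otherwise use Maschke's theorem. Then
$$
C_d^2=\operatorname{im}\partial_1\oplus\operatorname{im}\operatorname{alt}\oplus Y.
$$
For $d\ge2$, let $\kappa_1$ invert $\partial_1$ on the first summand and vanish on the other two. For $d=1$, let $\kappa_1=0$. Let $\kappa_2$ invert $\partial_2|_Y$ on $\partial_2Y$ and vanish on an $\mathfrak S_d$-stable complement. The three identities hold on each summand. ∎

## 4. Proof of Theorem 3

Call a pair $(s,F)$ *admissible* if:

- $s:\mathfrak g\to U_h$ is a $\mathbb C$-linear map preserving parity and weight, with $s(x)\equiv x\pmod h$ and $s(k_i)=H_i$;
- $F\in U_h\widehat\otimes U_h$ is even of weight zero, with $F\equiv1\pmod h$.

For such a pair put $D(a)=F\Delta(a)F^{-1}$. Since $F$ has weight zero, $D(H_i)=H_i^{[2]}$. Thus $D$ preserves weights. So does $\pi$, by Lemma 4(3).

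Say that the pair has *order $m$* if, for all $x,y\in\mathfrak g$,
$$
[s(x),s(y)]\equiv s([x,y]),\qquad \pi(s(x))\equiv x,\qquad D(s(x))\equiv s(x)^{[2]}\pmod{h^m}.
\tag{3}
$$
By Lemma 4, admissible pairs exist, and each has order $1$. We show that a pair of order $m\ge1$ can be changed, by terms divisible by $h^m$, into an admissible pair of order $m+1$.

Define linear maps $\rho:\mathfrak g\to\mathsf Q=\mathfrak g$ and $\gamma:\mathfrak g\to U^{\otimes2}$ by
$$
\pi(s(x))\equiv x+h^m\rho(x),\qquad
D(s(x))\equiv s(x)^{[2]}+h^m\gamma(x)\pmod{h^{m+1}}.
$$
Both preserve parity and weight, and both vanish on every $k_i$.

**Step 1. We may assume that $\kappa_1\gamma=0$ and $\rho=0$.**

Let $\eta:\mathfrak g\to U$ be a linear map that preserves parity and weight and vanishes on the $k_i$. By Lemma 4(1), it has a lift $\tilde\eta:\mathfrak g\to U_h$ with the same properties. Replacing $s$ by $s+h^m\tilde\eta$ preserves admissibility and (3). Its effect on the error terms is
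$$
\gamma\longmapsto\gamma-\partial_1\eta,\qquad \rho\longmapsto\rho+\pi_0\eta.
$$
First take $\eta=\kappa_1\gamma$. By Lemma 5,
$$
\kappa_1(\gamma-\partial_1\kappa_1\gamma)=p\kappa_1\gamma=0.
$$
Next take $\eta=-\rho$, using the new $\rho$ and regarding its values as elements of $\mathfrak g\subset U$. This makes $\rho$ zero. It leaves $\gamma$ unchanged, because $\partial_1\mathfrak g=0$.

**Step 2. The map $s$ now preserves brackets modulo $h^{m+1}$.**

For homogeneous $x,y\in\mathfrak g$, define $c\in U$ by
$$
[s(x),s(y)]-s([x,y])\equiv h^mc\pmod{h^{m+1}}.
\tag{4}
$$
Apply $D$ to (4). Since $[a^{[2]},b^{[2]}]=[a,b]^{[2]}$ and $2m\ge m+1$, we obtain
$$
-\partial_1c=x\cdot\gamma(y)-(-1)^{|x||y|}\,y\cdot\gamma(x)-\gamma([x,y]).
$$
The equivariant map $\kappa_1$ kills the right side, by Step 1. Hence $(1-p)c=0$, that is, $c\in\mathfrak g$. Applying $\pi$ to (4) and using $\rho=0$ gives $\pi_0(c)=0$. Since $\pi_0$ is the identity on $\mathfrak g$, we conclude that $c=0$.

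It follows that $s$ extends to an algebra homomorphism
$$
U\otimes(R/h^{m+1}R)\longrightarrow U_h/h^{m+1}U_h .
$$
Both sides are free over $R/h^{m+1}R$, and the map is the identity modulo $h$. So it is an isomorphism.

In Steps 3 and 4 we work modulo $h^{m+1}$ and identify these two algebras. Under this identification,
$$
\pi=\pi_0,\qquad D(x)=x^{[2]}+h^m\gamma(x)\quad(x\in\mathfrak g).
\tag{5}
$$
Multiplication is now undeformed, so we may compare coefficients of powers of $h$.

**Step 3. Coassociativity determines $\gamma$ up to its antisymmetric part.**

Put
$$
\Phi=(1\otimes F)\,(\mathrm{id}\otimes\Delta)(F)\,\bigl((F\otimes1)\,(\Delta\otimes\mathrm{id})(F)\bigr)^{-1}.
$$
This element is even and congruent to $1$ modulo $h$. Coassociativity of $\Delta$ gives
$$
\bigl((\mathrm{id}\otimes D)D(x)\bigr)\,\Phi=\Phi\,\bigl((D\otimes\mathrm{id})D(x)\bigr).
$$
By (5),
$$
\begin{aligned}
(\mathrm{id}\otimes D)D(x)&=x^{[3]}+h^m\bigl(1\otimes\gamma(x)+(\mathrm{id}\otimes\Delta_0)\gamma(x)\bigr),\\
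(D\otimes\mathrm{id})D(x)&=x^{[3]}+h^m\bigl(\gamma(x)\otimes1+(\Delta_0\otimes\mathrm{id})\gamma(x)\bigr).
\end{aligned}
$$
Therefore $[x^{[3]},\Phi]+h^m\partial_2\gamma(x)=0$. If $\Phi_m\in U^{\otimes3}$ is the coefficient of $h^m$ in $\Phi$, then
$$
\partial_2\gamma(x)=-x\cdot\Phi_m.
$$
Put $f'=-\kappa_2\Phi_m$. Lemma 5 and $\kappa_1\gamma=0$ now give
$$
\gamma(x)=x\cdot f'+\operatorname{alt}\gamma(x).
\tag{6}
$$

**Step 4. The matrix $S$ determines the antisymmetric part.**

Put $S'=\pi^{\otimes2}(\tau F)\,S\,\pi^{\otimes2}(F)^{-1}$. It is even and congruent to $1$ modulo $h$. By Lemma 4(4),
$$
S'\,\pi^{\otimes2}(D(x))=\pi^{\otimes2}(\tau D(x))\,S'.
$$
Substitute (5) and take the coefficient of $h^m$. If $S'_m\in\mathcal E^{\otimes2}$ is the coefficient of $h^m$ in $S'$, the result is
$$
\pi_0^{\otimes2}(1-\tau)\gamma(x)=x\cdot S'_m .
\tag{7}
$$
Consider the $\mathfrak g$-equivariant map
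$$
b=\tfrac12\,\pi_0^{\otimes2}(1-\tau):\ U^{\otimes2}\longrightarrow\mathsf Q^{\otimes2}=\mathfrak g^{\otimes2}\subset U^{\otimes2}.
$$
The left side of (7) lies in $\mathsf Q^{\otimes2}$. Applying the equivariant projection $r\otimes r$ to (7) therefore gives
$$
b\gamma(x)=x\cdot f'',\qquad\text{where } f''=\tfrac12(r\otimes r)S'_m\in\mathfrak g^{\otimes2}.
$$
The map $b$ is the identity on the image of $\operatorname{alt}$. Applying it to (6) yields
$$
\operatorname{alt}\gamma(x)=x\cdot(f''-bf').
$$
Substituting this back into (6), we obtain
$$
\gamma(x)=x\cdot f\quad\text{for all }x\in\mathfrak g,\qquad\text{where } f=f'+f''-bf'.
\tag{8}
$$

**Step 5. Correct $F$.**

The element $f$ is even. It has weight zero, because $k_i\cdot f=\gamma(k_i)=0$. Choose an even lift $\tilde f$ of weight zero, and replace $F$ by $(1+h^m\tilde f)F$. By (8), this changes $\gamma(x)$ to
$$
\gamma(x)+[f,x^{[2]}]=\gamma(x)-x\cdot f=0.
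$$
The first two congruences in (3) do not involve $F$, and they already hold modulo $h^{m+1}$ by Steps 1 and 2. So the new pair has order $m+1$.

**Passing to the limit.** The successive pairs converge $h$-adically to an admissible pair $(s,F)$ for which the congruences (3) are equalities. The Lie superalgebra homomorphism $s$ extends to a continuous algebra homomorphism $\psi:U[[h]]\to U_h$. This is a map of topologically free modules which is the identity modulo $h$, so it is bijective. We have $\psi(k_i)=H_i$ by construction. The coproduct identity holds on $\mathfrak g$, and hence on $U[[h]]$. ∎

## 5. Proof of Theorem 2

The isomorphism $\psi$ involves infinite series. We must show that these act on the modules in question.

Let $B=\bigoplus_\beta B_\beta$ be an $R$-superalgebra graded by the root lattice. Put
$$
\widehat B=\bigoplus_\beta\widehat B_\beta,\qquad \widehat B_\beta=\varprojlim_m B_\beta/h^mB_\beta.
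$$
Let $M=\bigoplus_{\mu\in\mathbb C^n}M_\mu$ be a graded $K$-superspace. By an *action* of $B$ on $M$ we mean an $R$-superalgebra homomorphism $B\to\operatorname{End}_KM$ with $B_\beta M_\mu\subset M_{\mu+\beta}$. Write $\beta\le\beta'$ if $\beta'-\beta$ is a sum of simple roots. Consider the following condition on an action.

> $(*)$ For each weight vector $v$, every $B_\beta v$ is a finitely generated $R$-module. Moreover, there is an element $\beta_v$ of the root lattice such that $B_\beta v=0$ unless $\beta\le\beta_v$.

**Lemma 6.** *Restriction is a bijection from the actions of $\widehat B$ on $M$ satisfying $(*)$ to the actions of $B$ on $M$ satisfying $(*)$. A graded $K$-linear map between two such modules commutes with $B$ if and only if it commutes with $\widehat B$.*

*Proof.* We use the following uniqueness principle: an $R$-linear map on $\widehat B_\beta$ with finitely generated image is determined by its values on $B_\beta$. Indeed, $\widehat B_\beta$ is the sum of $h\widehat B_\beta$ and the image of $B_\beta$. If two such maps agree on $B_\beta$, the image $N$ of their difference is finitely generated and satisfies $N=hN$. So $N=0$ by Nakayama's lemma.

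Restriction preserves $(*)$ because $R$ is noetherian, and it is injective by this principle.

Conversely, suppose that an action of $B$ satisfies $(*)$. Each $B_\beta v$ is finitely generated over $R$, hence $h$-adically complete. Thus $b\mapsto bv$ extends to an $R$-linear map $\widehat B_\beta\to B_\beta v$. By the uniqueness principle, these extensions are $K$-linear in $v$ and commute with graded homomorphisms of $B$-modules.

It remains to check $a(bv)=(ab)v$. For fixed $a\in B_\alpha$, the principle extends this identity from $b\in B_\beta$ to $b\in\widehat B_\beta$. For fixed $b\in\widehat B_\beta$, it then extends the identity to $a\in\widehat B_\alpha$. ∎

**The functor.** Let $B$ be either $R\otimes_{\mathbb C}U$ or $R\otimes_{\mathbf A}U_{\mathbf A}$. In both cases $B=B^-B^0B^+$. We claim that a weight module lies in $\mathcal C$, respectively $\mathcal C_q$, exactly when it satisfies $(*)$.

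Condition $(*)$ clearly implies that long words in the raising generators kill any given vector. Conversely, let $v$ be a weight vector in an object of the category. Then:

- $B^+v$ is spanned over $R$ by finitely many weight vectors.
- For any weight vector $w$, the module $B^0w$ is spanned over $R$ by the vectors $k_{\bar1}^{a_1}\cdots k_{\bar n}^{a_n}w$ with $a_i\in\{0,1\}$. This is because the even generators of $B^0$ and the elements $k_{\bar i}^2$ act on each weight space by scalars in $R$.
- Each weight space of $B^-$ is spanned by finitely many words, and all weights of $B^-$ are $\le0$.

These three facts give $(*)$.

For the two choices of $B$, the algebra $\widehat B$ is the direct sum of the weight spaces of $U[[h]]$, respectively of $U_h$. Since $\psi(k_i)=H_i$, the map $\psi$ identifies these two graded algebras.

The weight conditions also correspond. For $\mu_i\in\mathbb C$ we have
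$$
q^{k_i}-e^{h\mu_i}=h\,u\,(H_i-\mu_i),
$$
where $u\in U_h$ has weight zero and is congruent to $1$ modulo $h$, hence invertible. So $q^{k_i}$ acts on $M_\mu$ by $e^{h\mu_i}$ if and only if $H_i$ acts by $\mu_i$.

By Lemma 6, both $\mathcal C$ and $\mathcal C_q$ are therefore isomorphic to the category of graded $K$-superspaces with a $\widehat B$-action satisfying $(*)$ in which $H_i$ acts on $M_\mu$ by $\mu_i$. These isomorphisms change neither the underlying spaces nor the morphisms. This defines $M\mapsto M_q$.

**Tensor products.** Identify $U[[h]]$ with $U_h$ by $\psi$, and grade $\widehat B\otimes_R\widehat B$ by total weight. Its action on $M\otimes_KN$ satisfies $(*)$. Indeed, for weight vectors $v$ and $w$, the term $\widehat B_\alpha v\otimes\widehat B_{\beta-\alpha}w$ vanishes unless
$$
\beta-\beta_w\le\alpha\le\beta_v,
$$
and for fixed $\beta$ only finitely many $\alpha$ satisfy this.

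By Lemma 6, the direct sum of the weight spaces of $U_h\widehat\otimes U_h$ acts on $M\otimes N$. In particular, $F$ and $F^{-1}$ act, naturally in $M$ and $N$. Pulling this action back along $\Delta$ and along $\Delta_0$ gives two $\widehat B$-actions satisfying $(*)$. By the uniqueness in Lemma 6, they are $M_q\otimes N_q$ and $(M\otimes N)_q$. Theorem 3 says that $F$ is an isomorphism from the first to the second. ∎

**Corollary 7.** *Let $q_0\in\mathbb C$ be transcendental, and let $U_{q_0}$ be the complex superalgebra defined by Olshanski's relations at $q=q_0$. For modules with weights in $\mathbb Z^n$, Theorem 2 holds over $\mathbb C$ for the algebras $U$ and $U_{q_0}$.*

*Proof.* Let $K$ be an algebraic closure of $\mathbb C((h))$. It has the cardinality of the continuum, so there is a field isomorphism $K\to\mathbb C$ sending $e^h$ to $q_0$. The relations of $U$ and $U_q$, and the conditions defining integral weights, have coefficients in $\mathbb Q(q)$. Transport Theorem 2 along this field isomorphism. ∎

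## 6. Proof of Theorem 1

Fix $\lambda\in\mathbb Z^n$ and put $\ell=\ell(\lambda)$. Let $\mathcal U$ be $U$ or $U_q$, possibly after an extension of scalars. Let $\mathcal U^0$ and $\mathcal U^{\ge0}$ be its Cartan and Borel subalgebras.

### Highest weight spaces

A $\mathcal U^0$-module of weight $\lambda$ is a module over a Clifford superalgebra. Its generators $t_i$ are the images of the $k_{\bar i}$. They anticommute and satisfy
$$
t_i^2=\lambda_i\qquad\text{or}\qquad t_i^2=\frac{q^{2\lambda_i}-q^{-2\lambda_i}}{q^2-q^{-2}}
$$
in the classical and quantum cases respectively.

The $t_i$ with $\lambda_i=0$ generate a nilpotent ideal, so they kill every simple module. The quotient by this ideal is the Clifford superalgebra of a nondegenerate form of rank $\ell$, and it is semisimple. Over an algebraically closed field, it has a unique simple module up to $\Pi$, of dimension $2^{\lceil\ell/2\rceil}$.

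Let $E(\lambda)$ be a simple module in the classical case over $\mathbb C$, and $E^q(\lambda)$ a simple module in the quantum case over $\mathbb C(q)$. By [GJKK, Corollary 3.9],
$$
\dim_{\mathbb C(q)}E^q(\lambda)=d(\lambda)\,2^{\lceil\ell/2\rceil}.
\tag{9}
$$

For a finite-dimensional $\mathcal U^0$-module $X$ of weight $\lambda$, let the raising generators act by zero and put
$$
W(X)=\mathcal U\otimes_{\mathcal U^{\ge0}}X.
$$
By the triangular decomposition, $W(X)$ has finite-dimensional weight spaces and $W(X)_\lambda=X$. Let $V(X)$ be its quotient by the largest submodule meeting $X$ trivially. The $\mu$-weight space of that submodule is
$$
\{w\in W(X)_\mu:\ \mathcal U_{\lambda-\mu}\,w=0\}.
$$
Hence $X\mapsto V(X)$ commutes with direct sums, with $\Pi$, and with extension of scalars. If $X$ is simple, so is $V(X)$. We have $V(\lambda)=V(E(\lambda))$ and $V^q(\lambda)=V(E^q(\lambda))$.

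### Characters

Let $K$ be an algebraic closure of $\mathbb C((h))$. The Clifford module $K\otimes E(\lambda)$ is simple, by its dimension. Hence
$$
M=K\otimes V(\lambda)=V(K\otimes E(\lambda))
$$
is simple. By Theorem 2, $M_q$ is simple and has character $\operatorname{ch}V(\lambda)$.

Put $X=(M_q)_\lambda$. It has dimension $2^{\lceil\ell/2\rceil}$, so it is a simple quantum Clifford module. The simple module $M_q$ is a quotient of $W(X)$, so $M_q\cong V(X)$.

The module $K\otimes E^q(\lambda)$ is killed by the $t_i$ with $\lambda_i=0$, so it is semisimple. By (9), it is a direct sum of $d(\lambda)$ modules, each isomorphic to $X$ or $\Pi X$. Consequently $K\otimes V^q(\lambda)$ is a direct sum of $d(\lambda)$ modules, each isomorphic to $M_q$ or $\Pi M_q$. Thus
$$
\operatorname{ch}V^q(\lambda)=d(\lambda)\operatorname{ch}V(\lambda).
\tag{10}
$$

### The classical limit

Following [GJKK, §5], choose a nonzero homogeneous vector $v\in E^q(\lambda)$ and put
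$$
E_{\mathbf A}=U^0_{\mathbf A}v,\qquad
V_{\mathbf A}=U_{\mathbf A}v=U^-_{\mathbf A}E_{\mathbf A},\qquad
V^1(\lambda)=V_{\mathbf A}/(q-1)V_{\mathbf A}.
$$
Each weight space of $V_{\mathbf A}$ is a finitely generated $\mathbf A$-module spanning the corresponding weight space of $V^q(\lambda)$. It is therefore free of full rank, so
$$
\operatorname{ch}V^1(\lambda)=\operatorname{ch}V^q(\lambda).
$$

The $U$-module $V^1(\lambda)$ is generated by its $\lambda$-weight space $E^1=E_{\mathbf A}/(q-1)E_{\mathbf A}$. It is thus a quotient of $W(E^1)$ by a submodule meeting $E^1$ trivially. This gives a surjection
$$
V^1(\lambda)\longrightarrow V(E^1).
\tag{11}
$$
The $t_i$ with $\lambda_i=0$ kill $E^1$. By (9), $E^1$ is therefore a direct sum of $d(\lambda)$ modules, each isomorphic to $E(\lambda)$ or $\Pi E(\lambda)$. Hence $V(E^1)$ has character $d(\lambda)\operatorname{ch}V(\lambda)$. By (10), the map (11) is an isomorphism. This proves (1) when $d(\lambda)=1$.

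Suppose that $d(\lambda)=2$, so that $\ell$ is even and positive. Consider the even element
$$
z=\prod_{\lambda_i\ne0}t_i,
$$
with the factors in increasing order. On $E^q(\lambda)$ it satisfies $z^2=\pm\operatorname{disc}(\lambda)$, which is not a square in $\mathbb C(q)$. Its characteristic polynomial on $E^q(\lambda)_{\bar0}$ is therefore a power of the irreducible polynomial $T^2\mp\operatorname{disc}(\lambda)$. So its trace there is zero. Reducing modulo $q-1$, its trace on $E^1_{\bar0}$ is zero.

In the classical Clifford superalgebra, $z$ is invertible and anticommutes with each $t_i$ for which $\lambda_i\ne0$. By Schur's lemma, it acts on $E(\lambda)_{\bar0}$ by a nonzero scalar $c$, and it then acts on $E(\lambda)_{\bar1}$ by $-c$. Both spaces are nonzero. The vanishing of the trace excludes $E^1\cong E(\lambda)^{\oplus2}$ and $E^1\cong(\Pi E(\lambda))^{\oplus2}$.

Hence $E^1\cong E(\lambda)\oplus\Pi E(\lambda)$, and (11) gives $V^1(\lambda)\cong V(\lambda)\oplus\Pi V(\lambda)$. ∎
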